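\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}

\begin{document}
\title{Local Fourier transforms for formal connections\\ over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\; The Laumon--Malgrange formula for local Fourier
transforms was proved by Fang and by Sabbah over algebraically closed fields of
characteristic zero. We extend it to commutative rings of any characteristic.
The stationary point is replaced by a zero of the $p$-curvature, and explicit
correction terms appear exactly at the primes $2$ and $3$.

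\section{Introduction}

Fix a nonzero commutative ring $k$ and put $L=k((T))$. We write $g=O(T^e)$ if
$g\in T^{\lceil e\rceil}k[[T]]$, and say that $g$ \emph{has order} $e$ if
$g\in T^ek[[T]]^\times$. Put $K_\xi=k((t-\xi))$ for $\xi\in k$, and
$K_\infty=k((1/t))$. A formal connection on $K_\xi$ is a free $K_\xi$-module of
finite rank with a $k$-linear operator $\p_t$ obeying the Leibniz rule.

Define $K'_{\xi'}$ likewise with the dual coordinate $t'$. A formal connection
$M'$ on $K'_{\xi'}$ is the \emph{local Fourier transform}
$\sF^{(\xi,\xi')}(M)$ of $M$ if there is a $k$-linear homeomorphism
$\iota:M\to M'$ with
$$\iota\circ\p_t=-t'\circ\iota,\qquad \iota\circ t=\p_{t'}\circ\iota.$$
This determines $M'$, since Laurent polynomials are dense in $K'_{\xi'}$. Over
a field of characteristic zero, and for purely irregular $M$ and $M'$, it is
the transform of Bloch and Esnault \cite{BE}; see \cite{Ar}, Theorem A.

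An element $x\in L$ is \emph{centered at} $\xi$ if $x-\xi$ (or $1/x$, when
$\xi=\infty$) has positive order. It is \emph{separable} if $dx/dT$ is a unit
of $L$. If $x$ has both properties, a connection $E$ on $L$ gives, through
$t\mapsto x$, a formal connection $x_*E$ on $K_\xi$. For a $1$-form $\omega$,
let $[\omega]$ be the connection $(L,d+\omega)$.

Let $x,y\in L$ be separable and let $\omega=f\,dx$. Put $\p=d/dx$, and let
$f_j,y_j$ be the divided derivatives ``$\p^jf/j!$'', ``$\p^jy/j!$''. In
characteristic zero the Legendre transform is defined by $f+y=0$. We replace
this equation by the congruences
\begin{equation}\label{L}
(f+y)^p\equiv f_{p-1}\pmod p\tag{$L_p$}
\end{equation}
for primes $p$. The congruence says that the $p$-curvature $(\p+f)^p$ equals
$-y^p$ modulo $p$. It is empty if $p$ is invertible in $k$. Over a perfect field
of characteristic $p$ it reads $(1-C)\omega+y\,dx=0$, where $C$ is the Cartier
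operator.

The correction terms are $\kappa_p=0$ for $p\geq5$, and
\begin{align*}
\kappa_3&=-d\big(y_2^6/y_1^9\big),\\
\kappa_2&=\Big(\frac{4a_4\eta_2}{a_2^3}-\frac{2\eta_2}{a_2}
-\frac{4\eta_4}{a_2^2}\Big)dx+d(\varepsilon^2),\qquad
\varepsilon=\frac{y_2^2}{y_1^3}+\frac{y_3^2+y_7}{y_1^4}.
\end{align*}
Here $b=f+y$, the element $c\in L$ is chosen with $f_1=b^2+2c$, and
\begin{equation}\label{two}
\begin{aligned}
a_2&=f_3-b^4-2c^2,&\quad \eta_2&=f_4-b^3\p b-c\,\p c,\\
a_4&=f_7-b^8-2c^4,&\quad \eta_4&=f_8-b^7\p b-c^3\p c.
\end{aligned}
\end{equation}
Adding a $2$-torsion element to $c$ does not change $\kappa_2$. We shall see
that $a_2$ is a unit whenever $\kappa_2$ is used.

\bigskip
\noindent\textbf{Theorem 1.} \emph{Let $r$ and $s\geq1$ be integers such that
$r$ and $r+s$ are invertible in $k$. Let $x$ have order $r$, let $f$ have order
$-r-s$, and put $\omega=f\,dx$. Let $y\in L$ and $R=(L^N,d+A\,dx)$ satisfy
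$$f+y=O(T^{-r-s/2}),\qquad A=O(T^{-r-(s-1)/2}).$$
Suppose that $(L_p)$ holds and $A\equiv0\pmod p$ for every prime $p$. Let
$\xi,\xi'\in\{0,\infty\}$ be the centers of $x,y$. Then
$$\sF^{(\xi,\xi')}\Big(x_*\big([\omega]\otimes R\big)\Big)\cong
y_*\Big(\Big[\omega+d(xy)+\frac s2\frac{dT}T+\kappa\Big]\otimes R\Big)$$
in each of the following cases:}

(a) \emph{$6$ is invertible in $k$, and $\kappa=0$;}

(b) \emph{$s$ is invertible in $k$, $\omega=d\alpha$ with $\alpha$ of order
$-s$, $y=-f$, and $\kappa=0$;}

(c) \emph{$k$ is a $\Z_{(3)}$-algebra, and $\kappa=\kappa_3$;}

(d) \emph{$2$ lies in the Jacobson radical of $k$ (so $s$ is even), $A=0$, and
$\kappa=\kappa_2$.}

\bigskip
When a prime is nilpotent in $k$, the conditions on orders and slopes disappear
and wild ramification is allowed.

\bigskip
\noindent\textbf{Theorem 2.} \emph{Suppose the prime $p$ is nilpotent in $k$.
Let $x,y\in L$ be separable and centered at $\xi,\xi'$, and let $\omega=f\,dx$
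satisfy $(L_p)$. Let $R=(L^N,d+A\,dx)$ with $A\equiv0\pmod p$, and with $A=0$
if $p=2$. Then
$$\sF^{(\xi,\xi')}\Big(x_*\big([\omega]\otimes R\big)\Big)\cong
y_*\Big([\omega+d(xy)+\kappa_p]\otimes R\Big).$$}

Finally, let $k$ be an algebraically closed field of characteristic $p$. A
\emph{branch} at $\xi$ is a pair $(x,y)$ in $L$ such that $x$ is centered at
$\xi$ and $L=K_\xi(y)$, where $t\mapsto x$. Let $P$ be the minimal polynomial
of $y^p$ over $K_\xi^p$. For each $m\geq1$ there is a unique indecomposable
formal connection $M(x,y,m)$ on which $-\p_t^p$ has minimal polynomial $P^m$
over $K_\xi^p$. Every formal connection is a direct sum of these \cite{vdP}.
Let $R_m=(L^m,d+J\,dT/T)$, where $J$ is a nilpotent Jordan block of size $m$.

\bigskip
\noindent\textbf{Theorem 3.} \emph{Let $k$ be algebraically closed of
characteristic $p$, and let $(x,y)$ be a branch at $\xi$. If $y\in k$, then
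$M(x,y,m)$ has no local Fourier transform. Otherwise $y$ is centered at some
$\xi'$, and
$$\sF^{(\xi,\xi')}\big(M(x,y,m)\big)\cong M(y,-x,m).$$
If $x$ and $y$ are separable, then $(L_p)$ has a solution $\omega$, and for any
solution this isomorphism reads
$$\sF^{(\xi,\xi')}\Big(x_*\big([\omega]\otimes R_m\big)\Big)\cong
y_*\Big([\omega+d(xy)]\otimes R_m\Big).$$}

Take case (b) of Theorem 1, with $k$ algebraically closed of characteristic
zero and $R$ regular. The ranges $r>0$, $r<-s$ and $-s<r<0$ give Theorems 1, 2
and 3 of Fang \cite{Fa}, with $\beta=\alpha+xy$. These formulas go back to
Laumon and Malgrange (\cite{La}, 2.6.3). They were proved independently by
Sabbah \cite{Sa}, and again by Graham-Squire \cite{GS}. We know of no earlier
formula of this kind in mixed characteristic.

Every local ring falls under (a), (c) or (d). A suitable $y$ exists over every
$\Q$-algebra, every perfect field and the Witt ring of every perfect field of
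characteristic $p$. Over any ring it exists after a faithfully flat extension
(Remark \ref{exist}). The classical formula is false in characteristic $p$, and
neither $\kappa_2$ nor $\kappa_3$ can be dropped (Remark \ref{sharp}).
Theorem 3 treats all formal connections. Over other rings we make no claim about
connections on $L$ with non-scalar $p$-curvature, or about inseparable $y$.

The $\ell$-adic formula is due to Fu \cite{Fu} and to Abbes and Saito
\cite{AS}. The latter assume $p>2$ and an inequality bounding the wild
ramification of $x$ and $y$; Theorem 2 needs no such inequality. We borrow from
\cite{AS} the idea of working near the diagonal with an approximate stationary
point. Gaussian integrals over a ring, and the integrality of their moments,
are due to Schwarz and Shapiro \cite{SS}. The passage from $\p_u$ to $p\p_U$
below is a form of Frobenius descent (compare \cite{Sh}), and the ring $\sP$
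uses Berthelot's divided powers of level one \cite{Be}. Theorem 3 is a short
consequence of van der Put's classification. The main new step is the
determination of the denominators in Lemma \ref{moments}.

\section{Proofs of Theorems 1, 2}

Let $\tau:L\to L[[u]]$, $\tau(g)=\sum g_ju^j$, be Taylor expansion with respect
to $x$. It is obtained by substituting $T+z$ for $T$ and expressing $z$ as a
series in $u=x(T+z)-x(T)$. Let $\p$ act on $L[[u]]$ coefficientwise. Then
$\tau(x)=x+u$ and $\p\tau=\tau\p=\p_u\tau$. Put $b=f+y$ and
$$D=\p_u+\tau(f)+y,\qquad \nabla=\p+\eta,\qquad \eta=\tau(f)-f+uy_1.$$
The operators $D$ and $\nabla$ commute. For $1$-forms we write
$\theta\sim\theta'$ if $\theta-\theta'\in d\log L^\times$, that is, if
$[\theta]\cong[\theta']$.

Over $\Q$, the matrix $G=\sum_ju^j(\p+A)^j(1)/j!$ satisfies
$G\tau(\rho)=\sum_ju^j(\p+A)^j\rho/j!$ for $\rho\in L^N$. Hence
\begin{equation}\label{G}
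\p_uG=G\tau(A)=(\p+A)G.
\end{equation}
Writing $\tau(A)=\sum A_ju^j$, the first equation gives
\begin{equation}\label{G2}
G=\sum_{l\geq0}\ \sum_{0=m_0<\dots<m_l}
\frac{A_{m_1-m_0-1}\cdots A_{m_l-m_{l-1}-1}}{m_1\cdots m_l}\,u^{m_l}.
\end{equation}

\begin{lem}\label{inter}
Consider a ring of series in $u$, stable under $\p$ and $\p_u$, which receives
$L$ and $\tau(L)$ and contains the entries of a solution $G$ of \eqref{G}. Let
$\ell$ be an $L$-linear map from this ring to $L$ such that
\begin{equation}\label{ell}
\ell D=0,\qquad \ell\nabla=(\p+\lambda)\ell
\end{equation}
for some $\lambda\in L$. If $\iota(\rho)=\ell(G\tau(\rho))$ is a homeomorphism
of $L^N$, then the local Fourier transform of $x_*([\omega]\otimes R)$ is
$y_*([\omega+d(xy)+\lambda\,dx]\otimes R)$.
\end{lem}

\begin{proof}
For $\varphi=G\tau(\rho)$ we have
$\p_u\varphi=G\tau((\p+A)\rho)=(\p+A)\varphi$. Therefore
\begin{align*}
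D\varphi&=G\tau\big((\p+f+A)\rho\big)+y\varphi,\\
\big(\nabla+A+f+\p(xy)\big)\varphi&=D\varphi+y_1(x+u)\varphi.
\end{align*}
Applying $\ell$ gives the required relations
\begin{equation}\label{rel}
\iota\circ(\p+f+A)=-y\,\iota,\qquad
\iota\circ x=y_1^{-1}\big(\p+\lambda+f+\p(xy)+A\big)\circ\iota.\qedhere
\end{equation}
\end{proof}

We begin with Theorem 2, so suppose $p^n=0$ in $k$. Put
$\nu_j=\lfloor j/p\rfloor!$ if $p$ is odd, and $\nu_j=1$ if $p=2$. The
$\Z$-span of the polynomials $u^{\{j\}}=u^j/\nu_j$ is a ring stable under
$\p_u$. Its structure constants define a ring $\sP$ of formal sums
$\sum_{j\geq0}\varphi_ju^{\{j\}}$ with $\varphi_j\in L$. This is an
$L[[u]]$-algebra on which $\p$ and $\p_u$ act.

\medskip
\noindent\textbf{Theorem 2$'$.} \emph{Suppose $p^n=0$ in $k$, the elements
$x,y$ are separable, and $(L_p)$ holds. There are an $L$-linear map
$\ell:\sP\to L$ and an element $\lambda\in L$ satisfying \eqref{ell}, such
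that:}

(1) \emph{$\ell(\sum\varphi_ju^{\{j\}})$ depends on only finitely many
$\varphi_j$;}

(2) \emph{$\ell(u^{p-1})\equiv1$, and $\ell(u^{\{j\}})\equiv0$ for $j\geq p$,
modulo $p$;}

(3) \emph{$\lambda\,dx\sim\kappa_p$.}

\medskip
Let us deduce Theorem 2. If $p=2$, take $G=1$. Otherwise write $A=pA^\circ$.
For $0<m_1<\dots<m_l=j$ we have
\begin{equation}\label{den}
p^l\nu_j/(m_1\cdots m_l)\in\Z_{(p)},
\end{equation}
because the integers among the $m_i/p$ are distinct and at most
$\lfloor j/p\rfloor$. So \eqref{G2} defines a matrix over $\sP$. It satisfies
\eqref{G}: these are identities in the free $\Z_{(p)}$-algebra on the
$A^\circ_j$, with $\p A_j^\circ=(j+1)A^\circ_{j+1}$, and can be checked over
$\Q$. It remains to show that $\iota$ is a homeomorphism.

Suppose first that $p=0$ in $k$. Then $G-1$ involves only the $u^{\{j\}}$ with
$j\geq p$. By (2), $\iota$ acts on each coordinate as $g\mapsto\ell(\tau g)$.
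This map is linear over $L_0=k((T^p))$, and its image is stable under $y$ by
\eqref{rel}. The elements $1,y,\dots,y^{p-1}$ form an $L_0$-basis of $L$, since
their Wronskian with respect to $T$ is a unit, as is that of
$1,T,\dots,T^{p-1}$. So the image is an ideal of $L$. It therefore contains
$\ell((\tau x-x)^{p-1})=1$, and $\iota$ is surjective.

In general $\iota$ is surjective modulo $p$, hence surjective. Given $M$, if
$q$ is a large power of $p$, then $p^n$ divides $\binom{qi}{j}$ for all
$i\in\Z$ and $0<j<M$. Thus $\tau g\equiv g\pmod{u^M}$ for $g\in k((T^q))$. By
(1), $\iota$ is $k((T^q))$-linear for large $q$. A surjective endomorphism of a
free module of finite rank is an automorphism. So $\iota$ is a homeomorphism,
and Theorem 2 follows from (3) and Lemma \ref{inter}.

\medskip
The proof of Theorem 2$'$ takes three lemmas.

\begin{lem}\label{gauss}
Let $B$ be a ring, complete and separated for the $\pi$-adic topology. Let
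$\delta=\hbar\p_U+\sum_{j\geq0}\gamma_jU^j$, with $\hbar,\gamma_0\in\pi B$ and
$\gamma_1\in B^\times$. Then $B[[U]]=B\oplus\delta B[[U]]$. If
$\langle\ \rangle$ is the projection to $B$, the ideals
$I_j=\langle U^jB[[U]]\rangle$ satisfy
$$I_{j+1}\subset j\hbar I_{j-1}+(\hbar,\gamma_0)I_j\qquad(j\geq0).$$
\end{lem}

\begin{proof}
Put $e=\gamma_1+\gamma_2U+\cdots$, a unit. The map
$(a,\varphi)\mapsto a+\delta\varphi$ from $B\oplus B[[U]]$ to $B[[U]]$ differs
from the bijection $(a,\varphi)\mapsto a+Ue\varphi$ by $\pi$ times a linear
map, so it is bijective. The inclusion follows from
$U^{j+1}\varphi=(\delta-\hbar\p_U-\gamma_0)(U^j\varphi/e)$.
\end{proof}

For the next lemma, let $a_2,a_3,\dots$ be indeterminates and put
$\sA=\Z[a_2^{\pm1},a_3,\dots]$. Apply Lemma \ref{gauss} to $B=\sA[[\hbar]]$ and
$\delta=\hbar\p_U+\sum_{m\geq2}a_mU^{m-1}$. Let $\widehat\sA$ be the $p$-adic
completion of $\sA$, which is torsion free. Let $\mu_j\in\widehat\sA$ be the
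value of $\langle U^j\rangle$ at $\hbar=p$.

\begin{lem}\label{moments}
{\rm(1)} For $j\geq1$, the element $\mu_j/\nu_{pj}$ lies in $p\widehat\sA$. It
tends to $0$ as $j\to\infty$.

{\rm(2)} For $m\geq2$, we have $pm\,\p\mu_j/\p a_m=\mu_{j+m}-\mu_j\mu_m$.

{\rm(3)} There is $\Psi\in\widehat\sA$ such that, for all $m\geq2$,
$$\mu_m=pm\frac{\p}{\p a_m}\Big(-\frac12\log a_2+\Phi_p+p\Psi\Big),$$
where $\Phi_p=0$ for $p\geq5$, and
$$\Phi_3=-\frac{a_3^2}{a_2^3},\qquad
\Phi_2=-\frac{a_4}{2a_2^2}+\frac{a_3^2}{a_2^3}+\frac{a_8}{a_2^4}.$$
\end{lem}

\begin{proof}
(1) By induction, Lemma \ref{gauss} gives $I_j\subset(\hbar^{\lceil j/2\rceil})$.
Since $v_p(j!)\leq(j-1)/(p-1)$, this settles $p\geq5$, and it also settles
$p=2$. For $\hbar=3$, the factor $j$ gains an extra $3$ when $3\mid j$, and the
same induction gives $I_j\subset(3^{\lfloor(2j+1)/3\rfloor})$. This exponent
exceeds $v_3(j!)$ by at least $(j+1)/6$.

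(2) The operator $\hbar m\,\p/\p a_m+U^m$ commutes with $\delta$. Apply it to
$U^j-\langle U^j\rangle\in\delta B[[U]]$.

(3) Work over $\Q$. Let $\E$ be the Gaussian expectation, given by
$\E U^{2j}=(2j-1)!!\,(-\hbar/a_2)^j$ and $\E U^{2j+1}=0$. Put
$V=\sum_{m\geq3}a_mU^m/(m\hbar)$. If $U$ has weight $1$ and $\hbar$ has weight
$2$, all terms of $V$ have positive weight, so $\E(\varphi e^V)$ is a power
series in $\hbar$. As $\E$ kills the image of $\hbar\p_U+a_2U$, we have
$\langle\varphi\rangle=\E(\varphi e^V)/\E(e^V)$. Write
$\log\E(e^V)=\sum_{g\geq1}\hbar^gF_g$. Differentiating $a_2^{-1/2}\E(e^V)$
gives
\begin{equation}\label{F}
\langle U^m\rangle=\hbar m\frac{\p}{\p a_m}
\Big(-\frac12\log a_2+\sum_{g\geq1}\hbar^gF_g\Big)\qquad(m\geq2).
\end{equation}
Each $F_g$ is a finite sum of terms $\gamma\,a_2^{-E}\prod_{m\geq3}a_m^{e_m}$
with $\gamma\in\Q$ and
$$\sum(m-2)e_m=2g,\qquad 2E=\sum me_m\leq6g.$$
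The left side of \eqref{F} has integer coefficients, so $me_m\gamma\in\Z$ for
every $m\geq3$. In particular $v_p(p^g\gamma)\geq g-\log_p(6g)$, which tends to
infinity.

Suppose $p^g\gamma\notin p\Z_{(p)}$. Then $p^g$ divides every $me_m$, and
$p^g\leq6g$. Listing the solutions of $\sum(m-2)e_m=2g$ leaves no monomial for
$p\geq5$, only $a_3^2$ for $p=3$, and for $p=2$ only
$$a_3^2,\ a_4\ \ (g=1),\qquad a_3^4,\ a_4^2\ \ (g=2),\qquad
a_8\ \ (g=3),\qquad a_4^4\ \ (g=4).$$
Their coefficients can be read off at $\hbar=1$, $a_2=-1$:
\begin{align*}
\log\E e^{a_3U^3/3}&=\tfrac56a_3^2+5a_3^4+\cdots,\qquad
\log\E e^{a_8U^8/8}=\tfrac{105}8a_8+\cdots,\\
\log\E e^{a_4U^4/4}&=\tfrac34a_4+3a_4^2+\tfrac{99}4a_4^3+306a_4^4+\cdots.
\end{align*}
So, modulo $p\widehat\sA$, the sum $\sum p^gF_g$ is $-\frac52a_3^2/a_2^3$ for
$p=3$, and it is
$-\frac53a_3^2/a_2^3+\frac32a_4/a_2^2+105\,a_8/a_2^4$ for $p=2$. In all cases
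$\sum p^gF_g\in\Phi_p+p\widehat\sA$.
\end{proof}

\begin{lem}\label{gauge}
Under the hypotheses of Theorem $2'$, put $U=u^p$. There are $w\in1+uL[[u]]$
and $a_m,\eta_m\in L$, with $a_1=0$, such that
$$wDw^{-1}=\p_u+\sum_{m\geq2}a_mu^{pm-1},\qquad
w\nabla w^{-1}=\p+\sum_{m\geq1}\eta_mU^m,$$
\begin{equation}\label{am}
\p a_m=pm\eta_m\quad(m\geq1),\qquad
a_m\equiv y_{m-1}^p+a_{m/p}^p\pmod p\quad(m\geq2).
\end{equation}
Here $a_{m/p}=0$ if $p\nmid m$. In particular $a_2$ is a unit. For $p=2$, the
formulas \eqref{two} hold.
\end{lem}

\begin{proof}
Write $f_{p-1}=b^p+pc$. Let $H(z)=\exp\sum_{i\geq0}z^{p^i}/p^i\in\Z_{(p)}[[z]]$
be the Artin--Hasse series, and put
$$w=H(bu)\,H(cu^p)\prod_{j\geq2,\ p\nmid j}H(f_{j-1}u^j/j).$$
We have $u\p_u\log H(zu^j)=j\sum_iz^{p^i}u^{jp^i}$. So
$u(\tau f+y)-u\p_uw/w$ has no term $u^j$ with $p\nmid j$ or $j=p$. This gives
the shape of $wDw^{-1}$. Since $D$ and $\nabla$ commute, the shape of
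$w\nabla w^{-1}$ and the equality $\p a_m=pm\eta_m$ follow. For $p=2$, the
coefficients of $u^4$ and $u^8$ give \eqref{two}.

Modulo $p$, the operator $(\p_u+\varphi)^p$ is multiplication by
$\varphi^p+\p_u^{p-1}\varphi$, and is unchanged by conjugation with $w$.
Computing $D^p$ in both ways and using $(L_p)$, we get
$$\sum_m a_m^pU^{pm-1}-\sum_m a_mU^{m-1}\equiv\tau(f^p-f_{p-1})+y^p
\equiv-\sum_{j\geq1}y_j^pU^j.$$
This is the congruence in \eqref{am}. It gives $a_2\equiv y_1^p$, a unit.
\end{proof}

We can now prove Theorem 2$'$. Map $\widehat\sA$ to $L$ using the $a_m$ of
Lemma \ref{gauge}. Let $\langle u^{\{pj\}}\rangle\in L$ be the image of
$\mu_j/\nu_{pj}$. It is zero for large $j$, so $\langle\ \rangle$ extends
linearly to all series $\psi=\sum\psi^{(j)}u^{\{pj\}}$. For $\varphi\in\sP$,
write $w\varphi=\sum_{0\leq i<p}u^i\psi_i$ with series $\psi_i$ of this kind,
and define
$$\ell(\varphi)=\langle\psi_{p-1}\rangle,\qquad
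\lambda=\sum_{m\geq2}\mu_m\eta_m.$$
Properties (1) and (2) follow from Lemma \ref{moments}(1).

The component of index $p-1$ of $wD\varphi$ is
$(p\p_U+\sum a_mU^{m-1})\psi_0$. The relations $\langle\delta U^j\rangle=0$,
divided by $\nu_{pj}$ in $\widehat\sA$, therefore give $\ell D=0$. By the chain
rule, \eqref{am} and Lemma \ref{moments}(2),
$$(\p+\lambda)\langle u^{\{pj\}}\rangle
=\sum_{m\geq2}\eta_m\langle U^mu^{\{pj\}}\rangle.$$
The missing term $m=1$ is zero, because $p\eta_1=0$ and
$\langle Uu^{\{pj\}}\rangle\in pL$. Hence $\ell\nabla=(\p+\lambda)\ell$.

For (3), note that $p\,dz\sim0$ for every $z\in L$. If $p$ is odd, use the
finite sum $\exp(pz)$. If $p=2$, the sum $\exp(4z)$ shows $4\,dz\sim0$. Now
$\log(1+2z)$ is $2z-2z^2$ plus $4$ times a $2$-integral series whose
coefficients tend to $0$. Thus
$2\,dz\sim2\,d(z^2)\sim\dots\sim2\,d(z^{2^n})=0$.

If $p$ is odd, Lemma \ref{moments}(3) gives
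$\lambda\,dx=-\frac12d\log a_2+d\Phi_p+p\,d\Psi\sim d\Phi_p$, because
$-\frac12$ is an integer modulo $p^n$. For $p=3$ we have
$\Phi_3\equiv-y_2^6/y_1^9\pmod3$ by \eqref{am}. If $p=2$, the same lemma gives
$$\lambda=\frac{4a_4\eta_2}{a_2^3}-\frac{2\eta_2}{a_2}-\frac{4\eta_4}{a_2^2}
+\p\Big(\frac{a_3^2}{a_2^3}+\frac{a_8}{a_2^4}+2\Psi\Big).$$
By \eqref{am} we have $a_2\equiv y_1^2$, $a_3\equiv y_2^2$ and
$a_8\equiv y_7^2+y_3^4+y_1^8$ modulo $2$. So the last bracket is congruent to
$\varepsilon^2+1$. In all cases $\lambda\,dx\sim\kappa_p$. This proves Theorems
2$'$ and 2. \qed

\bigskip
We turn to Theorem 1. There $y$ has order $-r-s$, so $x$ and $y$ are separable.
In case (b), $2$ is invertible because $rs(r+s)$ is even. Also
$f_{p-1}=p\alpha_p$ in that case, so $(L_p)$ is automatic.

Put $u=xv$. Then $\tau(T)\in T(1+vk[[T,v]])$. Hence $g=O(T^e)$ implies
$x^jg_j=O(T^e)$ for all $j$.

\begin{lem}\label{lift}
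The data of Theorem 1 are obtained by base change from data of the same kind
over a torsion-free ring. In case {\rm(d)}, we may also arrange that $a_2$ has
order $-4r-2s$.
\end{lem}

\begin{proof}
Let $\Lambda\subset\Q$ be generated by the inverses of the primes invertible in
$k$. Let $k_0$ be the polynomial ring over $\Lambda$ in the coefficients of $x$
and $f$, with the two leading coefficients inverted. Since
$df_{p-1}=pf_p\,dx$, the coefficient of $T^j$ in $f_{p-1}$ is divisible by $p$
when $p\nmid j$. Let $\phi_{p,i}\in k_0$ be the coefficient of $T^{pi}$. It
vanishes for $i<-r-s/2$, as $f_{p-1}=O(T^{-pr-s})$.

Write $b=\sum_{i\geq-r-s/2}b^{(i)}T^i$. Then $(L_p)$ says that
$(b^{(i)})^p\equiv\phi_{p,i}\pmod p$ for all these $i$. Adjoin to $k_0$ the
$b^{(i)}$, the coefficients $A^{(j)}$ of the entries of $A$, and variables
$z_{p,i},z'_{p,j}$, subject to
\begin{equation}\label{univ}
(b^{(i)})^p=\phi_{p,i}+pz_{p,i},\qquad A^{(j)}=pz'_{p,j}
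\qquad\text{for all primes }p.
\end{equation}
The resulting ring maps to $k$. After tensoring with $\Z_{(p)}$, the relations
at the other primes merely eliminate variables, and those at $p$ are monic in
the $b^{(i)}$ and $A^{(j)}$. So the ring becomes free over
$k_0\otimes\Z_{(p)}$, and it is torsion free. In case (b), use the coefficients
of $\alpha$ in place of those of $f$, and take $b=0$.

In case (d), we get $c=(f_1-b^2)/2=O(T^{-2r-s})$ and $a_2=O(T^{-4r-2s})$. Since
$a_2\equiv y_1^2\pmod2$, the coefficient of $T^{-4r-2s}$ in $a_2$ maps to a
unit of $k$. We invert it.
\end{proof}

Assume that $k$ is torsion free, as in Lemma \ref{lift}. We construct an
isomorphism that survives base change.

\medskip
\emph{A $T$-adic functional.} The ring $\sO=k[[T,v]][1/T]\subset L[[u]]$
contains $\tau(L)$ and is stable under $D$ and $\nabla$. We have
$xD=\p_v+\sum\beta_jv^j$, where
$$\beta_0=xb=O(T^{-s/2}),\qquad \beta_j=x^{j+1}f_j=O(T^{-s})\quad(j\geq1),$$
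and $\beta_1$ has order $-s$. Lemma \ref{gauss}, applied to $B=k[[T]]$ and
$\delta=T^sxD$, gives $\sO=L\oplus D\sO$. The projection $\ell_0:\sO\to L$
satisfies \eqref{ell} with $\lambda_0=\ell_0(\eta)$, and
\begin{equation}\label{est}
\ell_0(v^j\varphi)=O(T^{js/2})\qquad\text{for }\varphi\in k[[T,v]].
\end{equation}

Put $z=-\beta_0/\beta_1=O(T^{s/2})$. The relations $\ell_0(D1)=\ell_0(Dv)=0$
and \eqref{est} give
$$\ell_0(v^2)=z^2-\frac1{\beta_1}+O(T^{3s/2}),\qquad
\ell_0(v)=z-\frac{\beta_2}{\beta_1}\Big(z^2-\frac1{\beta_1}\Big)+O(T^{3s/2}).$$
Since $\eta=D1-b+uy_1$ and $x^2y_1=x^2\p b-\beta_1$, we obtain
$$x\lambda_0=x^2z\,\p b+\beta_2z^2-\beta_2/\beta_1+O(T^{s/2}).$$
Over $k\otimes\Q$ this can be rewritten as
\begin{equation}\label{res}
\lambda_0\,dx=-d\Big(\frac{b^2}{2f_1}\Big)-\frac12d\log f_1+O(1)\,dT
=\Big(r+\frac s2\Big)\frac{dT}T+O(1)\,dT,
\end{equation}
because $f_1$ has order $-2r-s$ and $b^2/f_1=O(1)$.

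\medskip
\emph{Comparison modulo $p^n$.} Let $p$ be a prime not invertible in $k$. Over
$k/p^n$ we also have the functional $\ell$ of Theorem 2$'$. It kills $D\sO$, so
\begin{equation}\label{comp}
\ell=\ell(1)\,\ell_0\quad\text{on }\sO/p^n.
\end{equation}
Since $\ell(u^{p-1})$ is a unit, so is $\ell(1)$. Evaluating on $\nabla1$ gives
$\lambda_0\,dx=\lambda\,dx+d\log\ell(1)$. In case (b) we have
$y_2=-3\alpha_3$, so $\kappa_3\sim0$ over $k/3^n$. Also $s/2$ is an integer
modulo $p^n$. Hence in all four cases
\begin{equation}\label{modp}
\lambda_0\,dx\sim\frac s2\frac{dT}T+\kappa\qquad\text{over }k/p^n.
\end{equation}

\medskip
\emph{The same relation holds over $k$.} The form $\kappa_3$ has no pole, as
$y_2^2/y_1^3=O(T^s)$. In case (d) we have $\p a_2=4\eta_2$ and
$\p a_4=8\eta_4$, so
$$\kappa_2=-\tfrac12d\log a_2-\tfrac12d(a_4/a_2^2)+d(\varepsilon^2).$$
Here $a_4/a_2^2$ and $\varepsilon$ are $O(1)$. So $\kappa_2$ has at most a
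simple pole, with residue $2r+s$. By \eqref{res} there is an integer $e$ with
$$\theta:=\lambda_0\,dx-\kappa-\Big(e+\frac s2\Big)\frac{dT}T\in k[[T]]\,dT.$$
We claim that $h=\exp\int\theta\in1+T(k\otimes\Q)[[T]]$ lies in $k[[T]]$.

We use the structure of units in a Laurent series ring \cite{CC}. After
splitting the coefficient ring into a finite product, a unit is a product
$\gamma T^ig_-g_+$. Here $\gamma$ is a constant, $g_--1$ is a polynomial in
$T^{-1}$ with nilpotent coefficients and no constant term, and $g_+=1+O(T)$.
The first three factors contribute only polar terms to $d\log$.

So \eqref{modp} gives $\theta=d\log g_++p^n\theta'$, with
$g_+\in1+Tk[[T]]$ and $\theta'\in k[[T]]\,dT$. Then
$h=g_+\exp(p^n\int\theta')$. Taking $n$ large shows that any given coefficient
of $h$ lies in $k\otimes\Z_{(p)}$. For $p$ invertible in $k$ this is trivial.
The intersection of the rings $k\otimes\Z_{(p)}$ is $k$, which proves the
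claim.

\medskip
\emph{The map $\iota$.} Write $G=\sum G_ju^j$ over $k\otimes\Q$. By \eqref{G2}
we have $x^jG_j=O(T^{-j(s-1)/2})$. By \eqref{est}, $\ell_0$ and the identities
\eqref{ell} extend termwise to the series $\sum\varphi_jv^j$ over $k\otimes\Q$
with $\varphi_j=O(T^{-M-j(s-1)/2})$ for some $M$. So
$$\iota(\rho)=\sum_{j\geq0}G_j\,\ell_0(u^j\tau\rho)$$
converges and satisfies \eqref{rel} with $\lambda=\lambda_0$. Moreover,
\begin{equation}\label{tri}
\iota(T^i\rho)=T^i(\rho+O(T))\qquad(i\in\Z,\ \rho\in k^N).
\end{equation}
Each term of the sum has coefficients in $k$. This is clear in case (d), where
$G=1$. In the other cases, let $p$ be a prime not invertible in $k$; it is odd.
Then $\nu_jG_j$ is $p$-integral by \eqref{den}. And $\ell_0(u^j\tau\rho)$ is
divisible by $\nu_j$ modulo every $p^n$, by \eqref{comp}, since
$u^j=\nu_ju^{\{j\}}$ in $\sP$.

Thus $\iota$ is a continuous operator given by a unitriangular matrix over $k$.
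The relations \eqref{rel} and \eqref{tri} persist under any base change, and so
does the equality
$\lambda_0\,dx=\frac s2\frac{dT}T+\kappa+d\log(T^eh)$. By \eqref{tri}, $\iota$
remains a homeomorphism. This proves Theorem 1. \qed

\begin{rem}\label{exist}
Given $x$ and $f$ as in Theorem 1, finding $y$ means solving the first set of
equations in \eqref{univ}. They are solvable if $k$ is a $\Z_{(p)}$-algebra and
Frobenius is surjective on $k/p$. In general they define a $k$-algebra which
becomes free and nonzero after localizing at any prime ideal of $k$. It is
therefore faithfully flat.
\end{rem}

\begin{rem}\label{sharp}
In the following examples $x=1/T$, $r=-1$ and $s=2$, so the transform has rank
one.

(i) Let $k$ be a field of odd characteristic $p$, and let $f=x+a/x$ with
$a\in k$ and $\gamma=a^p-a\neq0$. On $x_*[\omega]$, the operators $X=t^p$ and
$Y=-\p_t^p$ satisfy $X^2+XY+\gamma=0$. The classical formula, with
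$\alpha=x^2/2$, would give the transform $[(-t'+a/t')dt']$. There $Y=t'^p$ and
$X=\p_{t'}^p=-Y+\gamma/Y$, so $X^2+XY+\gamma=\gamma^2/Y^2\neq0$. Hence the
classical formula fails.

For the next two examples, suppose $\sum_{j\geq1}w_jT^j\,dT/T\sim0$ over
$\Z/p^n$. This form is then $d\log\prod(1-c_iT^i)$ with $c_i\in\Z$, so
$w_j=-\sum_{i\mid j}ic_i^{j/i}$. It follows that $w_{pj}=w_j$ whenever
$p^n\mid pj$.

(ii) Let $k=\Z/4$, $f=x+x^{-2}$ and $b=1$. Then $c=-x^{-3}$ and
$\kappa_2=2(T^5+T^6)\,dT/T$. Here $w_{12}\neq w_6$, so $\kappa_2\not\sim0$.

(iii) Let $k=\Z/27$, $f=x+x^{-4}$ and $b=x^{-2}$. Then $y_1=-1+O(T)$ and
$y_2\equiv-T^6\pmod3$. So $\kappa_3\sim dz$ with $z=T^{36}+O(T^{37})$. For $dz$
we have $w_{36}=9$ and $w_{108}=0$, so $\kappa_3\not\sim0$.
\end{rem}

\section{Proof of Theorem 3}

Put $K=K_\xi$ and $Y=-\p_t^p$. We recall how the classification in \cite{vdP}
arises. The ring $K\langle\p_t\rangle$ is an Azumaya algebra of degree $p$ over
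its center $K^p[Y]$. The ring $Z_m=K^p[Y]/(P^m)$ is Artin local of length $m$.
Its residue field is $L^p=k((T^p))$, which has trivial Brauer group. So
$K\langle\p_t\rangle/(P^m)$ is the algebra of $p\times p$ matrices over $Z_m$,
and $M=M(x,y,m)$ is its module of column vectors. Thus $M$ is free of rank $p$
over $Z_m$, and $\dim_KM=m\deg P$.

If $y\in k$, then $\p_t+y$ is nilpotent on $M$. But $t'-y$ is invertible on any
$K'_{\xi'}$-vector space, so there is no local Fourier transform.

Otherwise let $\xi'$ be the center of $y$, and put $K'=K'_{\xi'}$. Let
$\pi=Y-\xi'^p$, or $\pi=Y^{-1}$ if $\xi'=\infty$. This is a unit of $Z_m$ whose
image in $L^p$ has positive order. So its powers tend to $0$, and we get a
continuous embedding $K'^p=k((\pi))\to Z_m$ with $t'^p\mapsto Y$.

The field $L^p$ is finite over $K'^p$, hence so are $Z_m$ and $M$. A Hausdorff
topological vector space of finite dimension over a complete valued field has
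the standard topology. So $K^p$ and $K'^p$ define the same topology on $Z_m$
and on $M$. Let $t'$ act on $M$ as $-\p_t$, and let $\p_{t'}$ act as $t$. These
operators are $K'^p$-linear and satisfy $t'^p=Y$ and $[\p_{t'},t']=1$. They
make $M$ a formal connection $M'$ on $K'$, and $M'=\sF^{(\xi,\xi')}(M)$.

The subalgebra $K'^p[t^p]$ of $Z_m$ is finite dimensional over $K'^p$. So it is
closed, and it contains the inverse of each of its elements that is a unit of
$Z_m$. It therefore contains $k(t^p)$ and its closure $K^p$. As it also
contains $Y$, it equals $Z_m$. In particular $(y,-x)$ is a branch at $\xi'$.
Let $Q$ be the minimal polynomial of $(-x)^p$ over $K'^p$. Since $Z_m$ has
length $m$, the minimal polynomial of $-\p_{t'}^p=-t^p$ on $M'$ is $Q^m$. As
$M'$ is free of rank $p$ over $Z_m$, we conclude that $M'\cong M(y,-x,m)$.

Now let $x$ and $y$ be separable. Write $\omega=\sum w_jT^j\,dT/T$ and
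$-y\,dx=\sum\theta_jT^j\,dT/T$. Then $(L_p)$ is the system
$w_j-w_{pj}^{1/p}=\theta_j$. For $j\neq0$ it is solved recursively, with
$w_j=0$ for $j\ll0$. For $j=0$ it is solvable because $k$ is algebraically
closed.

For any solution $\omega$, the operator $Y$ acts on $x_*([\omega]\otimes R_m)$
as
$$y^p+(J-J^p)\,(\p T/T)^p.$$
The second term is nilpotent of order exactly $m$. The polynomial $P$ is
separable because $L/K$ is. So $Y$ has minimal polynomial $P^m$. The dimension
over $K$ is $m[L:K]=m\deg P$, whence
$x_*([\omega]\otimes R_m)\cong M(x,y,m)$.

Finally, $(1-C)(\omega+d(xy))=x\,dy$. This is $(L_p)$ for the branch $(y,-x)$
and the form $\omega+d(xy)$. The same argument therefore gives
$y_*([\omega+d(xy)]\otimes R_m)\cong M(y,-x,m)$. \qed

\end{document}
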